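# Infinite tower of zero-sound modes in a two-dimensional dipolar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a two-dimensional Fermi liquid with dipolar interactions has infinitely many undamped zero-sound modes. The $1/r^3$ tail gives the Landau function a cusp at forward scattering. Near the edge of the particle-hole continuum, this cusp turns the kinetic equation into an inverse-square problem with an explicit strength $\alpha$. The number of modes is infinite if and only if $\alpha<-1/4$, and their velocities then approach the edge geometrically, as energies do in the Efimov effect. In the self-consistent Hartree-Fock approximation we prove that dipoles polarized in the plane realize this tower for couplings $1/2\le g\le 2/3$, where the liquid is Pomeranchuk stable. For isotropic interactions we count the modes exactly at every stable coupling. All results are analytic.

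## I. Introduction

Fermi gases of polar molecules are now cold enough to show an interaction-induced deformation of the Fermi surface [1]. Its oscillations in the collisionless regime, known as zero sound, probe the quasiparticle interaction directly. In a single-component dipolar monolayer they are governed by exchange, because the direct interaction drops out at long wavelengths.

Sieberer and Baranov [2] solved this problem numerically in the conserving Hartree-Fock approximation (HFA). They found no undamped mode at small tilting angles $\theta_0$, one mode in certain directions at larger angles, and two modes near $\theta_0=\pi/2$. Lu and Shlyapnikov [3] and Lu, Matveenko and Shlyapnikov [4] then included second-order many-body terms. These yield one mode at every tilt, whose velocity exceeds the Fermi velocity by an amount of order $g^4$ at weak coupling $g$. Correlations at stronger coupling were treated for perpendicular dipoles in Ref. [5]. None of these works determines the total number of modes.

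In other systems, extra modes are known to arise from higher Landau parameters [6]. Infinite families have been reported for critical Fermi surfaces, which have no quasiparticles [7].

Here we show that the dipolar monolayer can have **infinitely many** undamped modes while remaining a stable Landau liquid. We obtain three results.

1. A necessary and sufficient condition for an infinite spectrum, together with its counting law. This result uses only Landau's kinetic equation and the cusp, and does not assume the HFA or weak coupling.
2. A proof that tilted dipoles meet the condition in the HFA, with the Fermi surface deformation included to all orders.
3. The exact HFA mode count for isotropic interactions, and the asymptotic velocities of the tower in closed form.

The underlying mathematics of inverse-square potentials is classical [8]. Logarithmic counting laws are known for Schrödinger operators [9,10] and for their lattice versions [11]. Finite-to-infinite transitions are also known for singular Friedrichs models [12]. We use the standard oscillation methods of that subject. Our contributions are the reduction of the anisotropic kinetic equation to such a problem and the proof that the dipolar gas reaches the supercritical regime.

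Section II defines the model, and Sec. III derives the general criterion. Sections IV and V treat the self-consistent Fermi surface and its modes. Section VI solves the isotropic case, and Sec. VII discusses the scope of the results. Two appendices contain the estimates.

## II. System

We use the tight-confinement model of Ref. [2], in the normal phase at zero temperature. The dipoles lie in the $xz$-plane at an angle $\theta_0$ to the normal $z$ of the layer. In units $\hbar=m=p_F^{(0)}=1$ the coupling is $g=d^2$, and the interaction is

$$
V_0(\mathbf p)=-2\pi g\,h(\mathbf p),\qquad h(\mathbf p)=|\mathbf p|\cos^2\theta_0-\frac{p_x^2}{|\mathbf p|}\sin^2\theta_0 . \tag{1}
$$

With $\gamma=g/2\pi$, the HFA equations for the Fermi sea $\Omega$ are

$$
\varepsilon(\mathbf p)=\frac{p^2}{2}+\Sigma(\mathbf p),\qquad \Sigma(\mathbf p)=\gamma\int_\Omega h(\mathbf p-\mathbf p')\,d^2p',\qquad \Omega=\{\varepsilon<\mu\},\quad|\Omega|=\pi . \tag{2}
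$$

We parametrize the Fermi curve $\mathbf p(\sigma)$ by arc length. Its unit tangent is $\mathbf t$, its outward normal is $\mathbf n$, and its curvature is $\kappa$. The Fermi velocity is $\mathbf v=v\mathbf n$.

Let $K(\sigma,\sigma')$ be the Landau function divided by $(2\pi)^2$. A normal displacement $u(\sigma)$ of the Fermi curve has a second-order energy proportional to $\langle u,\mathcal Mu\rangle$, where

$$
\mathcal Mu=vu+\oint K(\sigma,\sigma')u(\sigma')\,d\sigma' .
$$

Throughout, "stable" means Pomeranchuk stable, $\mathcal M>0$. A long-wavelength wave with velocity $c$ and direction $\hat{\mathbf q}$ obeys Landau's equation [Eq. (41) of Ref. [2]],

$$
c\,u=(\hat{\mathbf q}\cdot\mathbf n)\,\mathcal Mu . \tag{3}
$$

Put $w=\hat{\mathbf q}\cdot\mathbf v$ and $w_0=\max w$. Undamped modes are the eigenvalues $c>w_0$. We denote by $N(c)$ the number of modes faster than $c$.

In the HFA, $K=\gamma h(\mathbf p-\mathbf p')$. Near the diagonal this is $|\sigma-\sigma'|$ times a smooth function. More generally, we allow any real symmetric Lipschitz kernel such that

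$$
\partial_\sigma\partial_{\sigma'}K=-2C(\sigma)\,\delta(\sigma-\sigma')+R(\sigma,\sigma'),\qquad |R|\le \text{const}\,\bigl(1+\bigl|\ln|\sigma-\sigma'|\bigr|\bigr), \tag{4}
$$

with $C$ smooth. Thus $K$ has a cusp $C|\sigma-\sigma'|$, and in the HFA

$$
C=\gamma h(\mathbf t).
$$

Condition (4) also admits a nonzero forward value $K(\sigma,\sigma)$ and terms like $(\sigma-\sigma')^2\ln|\sigma-\sigma'|$.

## III. Collective excitations near the particle-hole continuum

In this section we assume a smooth Fermi curve, a smooth velocity $v>0$, condition (4), and stability. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative. Imposing $j$ linear constraints changes the index by at most $j$.

### A. Reduction to a Sturm-Liouville problem

The operator in Eq. (3) is self-adjoint for the scalar product $\langle u,\mathcal Mu'\rangle$. It differs from multiplication by $w$ by a compact operator, so its essential spectrum is the range of $w$. By the min-max principle, for $c>w_0$ the number $N(c)$ is the index of

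$$
\langle u,\mathcal Mu\rangle-c^{-1}\langle\mathcal Mu,(\hat{\mathbf q}\cdot\mathbf n)\mathcal Mu\rangle .
$$

We substitute $\mathcal Mu=vy$ and use the identity $v\mathcal M^{-1}v=v-A$, where $A=K-K\mathcal M^{-1}K$. The form becomes

$$
Q_c[y]=\oint Py^2\,d\sigma-\langle y,Ay\rangle,\qquad P=v\,(1-w/c). \tag{5}
$$

The kernel of $K\mathcal M^{-1}K$ has the mixed derivative $\langle\partial_\sigma K(\sigma,\cdot),\mathcal M^{-1}\partial_{\sigma'}K(\sigma',\cdot)\rangle$, which is bounded. Hence $A$ satisfies (4) with the same $C$ and a new remainder $\tilde R$.

At the cost of one constraint we write $y=U'$ with $U$ periodic. Integrating by parts in both variables gives

$$
Q_c[U']=\oint\bigl(PU'^2+2CU^2\bigr)\,d\sigma-\langle U,\tilde RU\rangle . \tag{6}
$$

If $C>0$ everywhere, this form is at least a positive multiple of $\|U\|^2$ minus a fixed compact form. The number of modes is then finite in every direction.

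For general $C$, suppose that $w$ attains its maximum at a single point $\sigma_0$, which we call the fastest point, and that $k=-w''(\sigma_0)>0$. Define

$$
\alpha=\left.\frac{4\,C\,\hat{\mathbf q}\cdot\mathbf n}{k}\right|_{\sigma_0}. \tag{7}
$$

Let $x=\sigma-\sigma_0$, $\delta=c-w_0$, $\xi^2=2\delta/k$ and $p_0=v(\sigma_0)k/2w_0$. Near the fastest point,

$$
P=p_0(x^2+\xi^2)\bigl[1+O(|x|+\xi^2)\bigr],\qquad 2C=p_0\bigl[\alpha+O(x)\bigr].
$$

The kernel $|x|^{-1/4}\tilde R\,|x'|^{-1/4}$ is square integrable, so $|\langle U,\tilde RU\rangle|\le B\oint|x|^{1/2}U^2$ for some constant $B$. The form (6) therefore lies between the two local forms

$$
\oint\bigl(PU'^2+V_\pm U^2\bigr)\,d\sigma,\qquad V_\pm=2C\pm B|x|^{1/2}=p_0\bigl[\alpha+O(|x|^{1/2})\bigr]. \tag{8}
$$

### B. Counting the modes

Fix a small $x_0>0$. On the arc $|x|>x_0$ the coefficient $P$ is bounded below, so this arc contributes a bounded index as $\delta\to0$.

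*Case $\alpha\ge-1/4$.* We impose $U=0$ at $x=0,\pm x_0$. On $(0,x_0)$ we have $P\ge P_0\equiv v(1-w/w_0)$. The positive function $U_*=x^{-1/2}-x^{-1/4}$ satisfies

$$
-(P_0U_*')'+V_-U_*=p_0\Bigl[\bigl(\alpha+\tfrac14\bigr)U_*+\tfrac1{16}x^{-1/4}+O(1)\Bigr]>0
$$

when $x_0$ is small. Writing $U=U_*\varphi$ and integrating by parts shows that the form is nonnegative on this interval. The same holds on $(-x_0,0)$. Thus $N(c)$ stays bounded.

*Case $\alpha<-1/4$.* Put $\nu=\sqrt{-\alpha-1/4}$, and impose $U=0$ at $x=\pm\xi,\pm x_0$. The central interval has length $2\xi$, and $P$ is of order $\xi^2$ there, so its index is bounded.

On $(\xi,x_0)$, Sturm's theorem equates the index with the number of zeros of the solution of $(PU')'=V_\pm U$ that vanishes at $\xi$. With $Z=PU'/(p_0x)$ and a dot for $d/d\ln x$, this equation reads

$$
\dot U=(1+e_1)Z,\qquad \dot Z=(\alpha+e_2)U-Z,
$$

where $e_1=O(x+\xi^2/x^2)$ and $e_2=O(x^{1/2})$. Define a phase $\Phi$ by $U=\mathcal A\sin\Phi$ and $Z+U/2=\nu\mathcal A\cos\Phi$. Then

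$$
\dot\Phi=\nu+O(|e_1|+|e_2|). \tag{9}
$$

The error has a bounded integral over $\ln\xi<\ln x<\ln x_0$, and $\Phi$ increases at each zero of $U$. There are therefore $(\nu/\pi)\ln(1/\xi)+O(1)$ zeros. The interval $(-x_0,-\xi)$ contributes equally, and both forms (8) give the same count. This proves the following.

**Result 1.** *Under the assumptions of this section, the number of undamped modes is finite if $\alpha\ge-1/4$. If $\alpha<-1/4$, it is infinite, and*

$$
N(w_0+\delta)=\frac{\nu}{\pi}\ln\frac1\delta+O(1),\qquad \nu=\sqrt{-\alpha-\tfrac14}. \tag{10}
$$

*Equivalently, the $n$th velocity satisfies $c_n-w_0=e^{-\pi n/\nu+O(1)}$.*

## IV. Fermi surface and stability in HFA

To apply Result 1 we need control of the self-consistent state at finite coupling. We consider solutions of Eq. (2) that are symmetric under $p_x\to-p_x$ and $p_y\to-p_y$.

### A. Existence and convexity

Let $\psi$ be the polar angle of $\mathbf p$ and $\mathbf e=(-\sin\psi,\cos\psi)$. Differentiating Eq. (1) gives

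$$
\nabla\nabla h=\frac{D(\psi)}{|\mathbf p|}\,\mathbf e\otimes\mathbf e,\qquad D=1-3\sin^2\theta_0\sin^2\psi .
$$

Take any occupation $0\le n\le1$ with $\int n=\pi$. Let $\rho(\psi)$ be its integral along the ray from $\mathbf p$ in direction $\psi$, and let $\langle\cdot\rangle$ denote the average over $\psi$. The Hessian of the corresponding $\varepsilon$ is

$$
\mathsf H=\nabla\nabla\varepsilon=1+g\,\langle D\,\rho\,\mathbf e\otimes\mathbf e\rangle,\qquad\langle\rho^2\rangle\le1 . \tag{11}
$$

The last inequality follows from $\rho^2/2\le\int n\,r\,dr$ on each ray. The Cauchy-Schwarz inequality (Appendix A) now gives

$$
\mathsf H\ge\lambda\equiv1-g\quad\text{for all }\theta_0,\qquad \mathsf H\le\Lambda\equiv1+g/2\quad\text{for }\theta_0=\pi/2 . \tag{12}
$$

The Hartree-Fock energy has a minimizer among symmetric occupations. Indeed, $|h(\mathbf p-\mathbf p')|\le|\mathbf p|+|\mathbf p'|$, so a minimizing sequence has bounded second moments. Along a weakly convergent subsequence the interaction energy converges and the kinetic energy is lower semicontinuous.

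The minimizer fills the lowest levels of its own $\varepsilon$. For $g<1$ this function is strictly convex by (12), so the minimizer solves Eq. (2). Every solution with $g<1$ has a strictly convex Fermi curve, and Appendix A shows that the curve is smooth.

### B. Stability

From here through Sec. V B we take $\theta_0=\pi/2$ and $0<g\le2/3$. Then $h=-p_x^2/|\mathbf p|\le0$.

Consider the dilation $u_0=\mathbf p\cdot\mathbf n>0$. The divergence theorem and the homogeneity of $h$ give

$$
\nabla\Sigma=-\gamma\oint h\,\mathbf n'\,d\sigma',\qquad 3\Sigma=\gamma\oint h\,(\mathbf p'-\mathbf p)\cdot\mathbf n'\,d\sigma' . \tag{13}
$$

Since $vu_0=p^2+\mathbf p\cdot\nabla\Sigma$, we find

$$
\mathcal Mu_0=p^2+3\Sigma=3\mu-p^2/2 .
$$

This is smallest at the point of largest radius $p_{\max}\ge1$. By reflection symmetry,

$$
|\Sigma|<\gamma\int_\Omega|p_x-p_x'|\,d^2p'=\gamma\int_\Omega\max(|p_x|,|p_x'|)\,d^2p'\le\frac g2\,p_{\max} .
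$$

Hence $\mathcal Mu_0>p_{\max}(p_{\max}-3g/2)\ge0$ on the whole curve. Now write an arbitrary displacement as $u=u_0\varphi$. Then

$$
\langle u,\mathcal Mu\rangle=\oint\varphi^2u_0\,\mathcal Mu_0\,d\sigma-\frac12\oint\!\!\oint K\,u_0(\sigma)u_0(\sigma')\,[\varphi(\sigma)-\varphi(\sigma')]^2\,d\sigma\,d\sigma' .
$$

The first term is positive, and the second is nonnegative because $K\le0$. The liquid is therefore stable against all deformations, including compression.

## V. Zero sound of tilted dipoles in HFA

### A. The fastest point

By Eq. (13), $\mathbf v=\mathbf p-\gamma\oint h\,\mathbf n'd\sigma'$. We differentiate twice along the curve. The cusp of $h$ contributes a delta function, and we obtain

$$
\mathbf v'=\mathsf H\mathbf t,\qquad \mathbf v''=-\kappa\,\mathsf H\mathbf n-2\gamma h(\mathbf t)\,\mathbf n-\gamma\oint h_{tt}\,\mathbf n'\,d\sigma' .
$$

Here $h_{tt}=\mathbf t\cdot\nabla\nabla h(\mathbf p-\mathbf p')\,\mathbf t$, the symbol $\mathbf n'$ means $\mathbf n(\sigma')$, and $\kappa=\mathbf t\cdot\mathsf H\mathbf t/v$.

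At a critical point of $w$ we have $\hat{\mathbf q}\cdot\mathsf H\mathbf t=0$. This implies $\hat{\mathbf q}\cdot\mathsf H\mathbf n=(\hat{\mathbf q}\cdot\mathbf n)\det\mathsf H/(\mathbf t\cdot\mathsf H\mathbf t)$. Therefore

$$
\frac{-w''}{\hat{\mathbf q}\cdot\mathbf n}=\frac{\det\mathsf H}{v}+\gamma\,[\,2h(\mathbf t)+J\,],\qquad J=\oint h_{tt}\,\frac{\hat{\mathbf q}\cdot\mathbf n'}{\hat{\mathbf q}\cdot\mathbf n}\,d\sigma' . \tag{14}
$$

We choose $\hat{\mathbf q}=\hat{\mathbf y}$, perpendicular to the dipoles. On the Fermi curve, Appendix A gives

$$
\mathsf H\ge0.528,\qquad \mathsf H_{yy}\ge0.783,\qquad|\mathsf H_{xy}|\le0.151 . \tag{15}
$$

At any critical point with $w>0$, the normal thus makes an angle $|\chi|\le\arctan(0.151/0.783)<0.2$ with $\hat{\mathbf y}$. On this arc, Appendix B gives

$$
v\le\Lambda\le\frac43,\qquad J\ge\frac{26}{15}-\frac{3\ln(\Lambda/\lambda)}{2\cos\chi}>-0.39 .
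$$

Using $\det\mathsf H\ge0.528\times0.783$ and $h(\mathbf t)\ge-1$, the right-hand side of Eq. (14) exceeds $0.31-2.39/(3\pi)>0$.

Every critical point on the arc is therefore a nondegenerate maximum, so there is only one. By symmetry it is the top point $(0,b)$ of the Fermi curve.

### B. The strength of the cusp

At the top point $h(\mathbf t)=-1$. By Eqs. (7) and (14), the condition $\alpha<-1/4$ becomes

$$
\frac{\det\mathsf H}{v}<\gamma\,(18-J). \tag{16}
$$

Appendix B proves that, at this point,

$$
b\ge\Bigl(\frac\lambda\Lambda\Bigr)^{1/4},\qquad\frac{\det\mathsf H}{v}\le\frac{(1-\gamma b\tau)^2}{b},\qquad J\le\frac{26}{15}+\frac32\ln\frac\Lambda\lambda, \tag{17}
$$

where $\tau=2/\Lambda-0.178\,(1/\lambda-1/\Lambda)$. Inserting the least favorable values on each of two intervals gives:

| $g$ | $\lambda\ge$ | $\Lambda\le$ | $\gamma\ge$ | $b\ge$ | $\tau\ge$ | $J\le$ | left side of (16) | right side of (16) |
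|---|---|---|---|---|---|---|---|---|
| $[0.5,\,0.57]$ | 0.43 | 1.285 | 0.0795 | 0.760 | 1.28 | 3.38 | $<1.13$ | $>1.16$ |
| $[0.57,\,2/3]$ | 1/3 | 4/3 | 0.0907 | 0.707 | 1.09 | 3.82 | $<1.23$ | $>1.28$ |

Thus (16) holds on the whole interval $1/2\le g\le2/3$.

### C. Other angles

The smoothness bounds of Appendix A are uniform in $\theta_0$. Any sequence of solutions with $\theta_0\to\pi/2$ therefore has a subsequence converging smoothly to a solution at $\pi/2$. Stability, a unique nondegenerate fastest point, and $\alpha<-1/4$ are all open conditions. They consequently persist for nearby tilts and directions.

For $\theta_0<\pi/4$, on the other hand, $C\ge\gamma\cos2\theta_0>0$ everywhere, and the observation after Eq. (6) applies.

**Result 2.** *Let $1/2\le g\le2/3$, and let $(\theta_0,\hat{\mathbf q})$ lie in a sufficiently small neighborhood of $(\pi/2,\hat{\mathbf y})$. The HFA equations have a symmetric solution. Every such solution is stable and has infinitely many undamped zero-sound modes, which obey Eq. (10). For $\theta_0<\pi/4$, every smooth stable solution has finitely many modes in each direction, at any coupling.*

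The interval of $g$ reflects the crudeness of our bounds. To estimate the actual onset for $\hat{\mathbf q}=\hat{\mathbf y}$, we evaluate Eq. (14) to first order in $g$, using the Fermi velocity of Ref. [2]:

$$
\alpha=\frac{(2g/\pi)\cos2\theta_0}{1+\left(\frac43-\frac{16}5\sin^2\theta_0\right)g/\pi+O(g^2)} . \tag{18}
$$

Dropping the remainder places the onset at $g\approx15\pi/148\approx0.32$ for $\theta_0=\pi/2$. Extrapolating to $g=1$ gives $e^{-\pi/\nu}\approx0.07$. This suggests that the two modes found there in Ref. [2] are the first members of the tower. These two numbers are estimates and are not part of Result 2.

## VI. Isotropic interaction

We now set $\theta_0=0$ and allow either sign of $g$. Negative $g$ describes, for example, dipoles that rotate rapidly in the plane [13]. The Fermi curve is the unit circle, and

$$
v=1+\frac{4g}{3\pi},\qquad\alpha=\frac{6g}{3\pi+4g},\qquad F_l=\frac{2\alpha}{1-4l^2},
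$$

where the Landau parameters $F_l$ are the eigenvalues of $F=K/v$. The liquid is stable for $g>-3\pi/16$, that is, for $-1/2<\alpha<3/2$.

### A. Number of modes

Let $\alpha\ne0$ and $s=c/v$, and measure the angle $\phi$ from $\hat{\mathbf q}$. Put $\tilde P=1-s^{-1}\cos\phi$ and $\tilde A=F(1+F)^{-1}$. By Eq. (5), $N$ is the number of eigenvalues of $T=\tilde P^{1/2}\tilde A^{-1}\tilde P^{1/2}$ in $(0,1)$.

Since $F^{-1}=(2/\alpha)(\partial_\phi^2+\tfrac14)$, we have

$$
T-1=-\frac2\alpha\,\tilde P^{1/2}S_s\tilde P^{1/2},\qquad S_s=-\partial_\phi^2-\frac14+\frac\alpha2\,\frac{\cos\phi}{s-\cos\phi}. \tag{19}
$$

The signs of the eigenvalues of $T$ are those of the $F_l$. This gives two counting rules.

- For $\alpha>0$, $T$ has one positive eigenvalue. Hence $N=0$ whenever $S_s$ has a negative direction.
- For $\alpha<0$, $T$ has one negative eigenvalue. Hence $N=\operatorname{index}(S_s)-1$.

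At $s=1$, with $y=\phi/2\in(0,\pi)$, we obtain the Pöschl-Teller operator

$$
4S_1=-\partial_y^2+\frac{\alpha}{\sin^2y}-1-2\alpha .
$$

Let $a=\tfrac12+\sqrt{\tfrac14+\alpha}$. For $\alpha\ge-1/4$, its Dirichlet (Friedrichs) eigenvalues are $(a+j)^2-1-2\alpha$ with $j=0,1,\dots$. The lowest two are $-(a-1)^2<0$ and $a(4-a)>0$.

There is thus a smooth function $X_0$, vanishing near $\phi=0$, on which $S_s$ is negative for all $s$ close to 1. For $\alpha>0$ this gives $N=0$ near the edge. Since $N$ is monotone in $s$, there are no modes at all.

For $-1/4\le\alpha<0$, the expectation of $S_s$ in the constant function tends to $-\infty$ as $s\to1$. Its matrix element with $X_0$ stays bounded, so the index is at least 2. On functions vanishing at $\phi=0$ we have $S_s\ge S_1-O(s-1)$, so the index is at most 2. Hence $N=1$.

### B. Velocities in the tower

Let $\alpha<-1/4$, so that $a=\tfrac12+i\nu$, and put $\beta=\sqrt{1+2\alpha}$. A mode of parity $(-1)^j$ solves $S_sX=0$ on $(0,\pi)$. It obeys Neumann ($j=0$) or Dirichlet ($j=1$) conditions at both ends.

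As $s\to1$ at fixed $z=\phi/\sqrt{2(s-1)}$, the equation becomes $(1+z^2)X_{zz}=\alpha X$. At fixed $y$ it becomes $S_1X=0$. The solutions obeying the conditions at $\phi=0$ and at $\phi=\pi$ therefore tend, respectively, to

$$
X_{\rm in}=z^j\,{}_2F_1\!\left(\tfrac{j-a}2,\tfrac{j+a-1}2;j+\tfrac12;-z^2\right),
$$

$$
X_{\rm out}=\cos^j\!y\,\sin^a\!y\;{}_2F_1\!\left(\tfrac{j+a+\beta}2,\tfrac{j+a-\beta}2;j+\tfrac12;\cos^2y\right).
$$

Write $G(x)=\Gamma[(j+x+i\nu)/2]$. Up to real factors, the hypergeometric connection formulas give

$$
X_{\rm in}\sim\operatorname{Re}\frac{\Gamma(i\nu)\,z^{a}}{G(-\frac12)\,G(\frac32)}\quad(z\to\infty),\qquad X_{\rm out}\sim\operatorname{Re}\frac{\Gamma(-i\nu)\,y^{a}}{\overline{G(\frac12-\beta)\,G(\frac12+\beta)}}\quad(y\to0).
$$

In the intermediate region $L\sqrt{2(s-1)}<\phi<1/L$, the equation is

$$
\phi^2X''=\bigl[\alpha+O\bigl(\phi^2+(s-1)/\phi^2\bigr)\bigr]X .
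$$

As in Eq. (9), the phase advances by $\nu$ per unit of $\ln\phi$, with total error $O(L^{-2})$. We let $s\to1$ and then $L\to\infty$. The phase mismatch of the two solutions is $\frac\nu2\ln\frac2{s-1}+\Theta_j+o(1)$, where

$$
\Theta_j=\arg\frac{\Gamma(i\nu)^2}{G(-\frac12)\,G(\frac32)\,G(\frac12-\beta)\,G(\frac12+\beta)} .
$$

A mode occurs when the mismatch is a multiple of $\pi$. Each multiple is reached only once, because the mismatch determines the index in its parity sector and $N$ is monotone.

**Result 3.** *For isotropic interactions, the number of undamped modes in the HFA is*

$$
N=\begin{cases}0,& g\ge0,\\ 1,&-3\pi/28\le g<0,\\ \infty,&-3\pi/16<g<-3\pi/28.\end{cases}
$$

*In the last case the velocities form one even and one odd series,*

$$
\frac{c_{n,j}}{v}-1=2\exp\!\left[\frac{2(\Theta_j-\pi n)}{\nu}\right][1+o(1)],\qquad n\to\infty . \tag{20}
$$

The first line proves, for all repulsive couplings, the absence of HFA zero sound found numerically in Ref. [2]. It does not contradict Refs. [3,4], whose mode requires terms beyond the HFA.

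## VII. Summary and conclusion

The long-range tail of the dipolar interaction can bind infinitely many sound modes to the edge of the particle-hole continuum. Whether it does is decided by the single number (7), evaluated at the fastest point of the Fermi curve. We have proved that this happens in the stable, self-consistent HFA state of in-plane dipoles, and we have counted the modes exactly in the isotropic case.

Results 2 and 3 are statements about the HFA, and the couplings involved are not parametrically small. Result 1 applies beyond it. In particular, smooth additions to the Landau function, such as the forward value needed for the mode of Refs. [3,4], enter $\alpha$ only through the Fermi curve and its velocities.

Corrections to the cusp itself will shift the threshold. In the second-order Landau function of Ref. [4], the cross term of the particle-hole contribution multiplies $C$ by $1-2\gamma\oint h(\mathbf p-\mathbf p')\,d\sigma'$. At the top point for $\theta_0=\pi/2$ this factor is $1+8g/3\pi$, which favors the tower. This is only an indication, since we have not bounded the remaining corrections.

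The tower is a property of the normal state in the collisionless, long-wavelength limit. At the tilts of Result 2 the gas becomes superfluid at low temperature [2], so an experiment would have to work above the transition. Thermal broadening and finite wave number will then leave at most the first few members resolvable. Equation (18) suggests that large tilts and couplings near $g=1$ offer the least compressed spectrum.

## Appendix A: Hessian bounds and smoothness

Take $\theta_0=\pi/2$, so that $D^2=\frac{11}8-\frac32\cos2\psi+\frac98\cos4\psi$. For a unit vector $\boldsymbol\zeta$ at angle $\psi_0$,

$$
\langle D^2(\mathbf e\cdot\boldsymbol\zeta)^4\rangle=\tfrac{33}{64}+\tfrac38\cos2\psi_0+\tfrac9{128}\cos4\psi_0<1 .
$$

This equals $27/128$ for $\boldsymbol\zeta=\hat{\mathbf y}$. With $D_+=\max(D,0)$ we also have

$$
\langle D^2e_x^2e_y^2\rangle=\tfrac{13}{128},\qquad\langle D_+^2\rangle=\tfrac1\pi\Bigl(\tfrac{11}4\arcsin\tfrac1{\sqrt3}-\tfrac34\sqrt2\Bigr)<\tfrac14 .
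$$

Applying Cauchy-Schwarz to Eq. (11) gives (12). The lower bound extends to all tilts because $D$ increases as $\theta_0$ decreases. Also $\mathsf H\le1+g$ for all tilts, since $D\le1$.

For $\mathbf p$ on a convex Fermi curve, $\rho$ vanishes on half of the directions, which gains a factor $1/\sqrt2$. Thus

$$
\mathsf H\ge1-\frac g{\sqrt2},\qquad\mathsf H_{yy}\ge1-\frac{\sqrt{27}}{16}\,g,\qquad|\mathsf H_{xy}|\le\frac{\sqrt{13}}{16}\,g .
$$

For $g\le2/3$ these imply (15).

Since $\nabla\nabla h$ is locally integrable, $\varepsilon$ and the Fermi curve are $C^2$. On the curve, homogeneity gives

$$
\mathsf H=1+\gamma\oint\nabla\nabla h(\mathbf p'-\mathbf p)\,\bigl[(\mathbf p'-\mathbf p)\cdot\mathbf n'\bigr]\,d\sigma' .
$$

The integrand depends smoothly on $\mathbf n'$ and on the direction of the chord. If the curve is $C^j$, both are $C^{j-1}$ in $\sigma$ at fixed $\sigma'-\sigma$, with bounded derivatives. Then $\mathsf H$, $v$ and $\kappa=\mathbf t\cdot\mathsf H\mathbf t/v$ are $C^{j-1}$, so the curve is $C^{j+1}$. Induction gives smoothness, with bounds independent of $\theta_0$.

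## Appendix B: Chord estimates

Let $\theta_0=\pi/2$, and take a point $\mathbf p$ of the Fermi curve with $\mathbf n=(\sin\chi,\cos\chi)$ and $|\chi|\le0.2$. Parametrize the curve by chords,

$$
\mathbf p'=\mathbf p+\rho(\vartheta)(\cos\vartheta,-\sin\vartheta),\qquad\chi<\vartheta<\chi+\pi .
$$

Taylor's formula along a chord, with $\varepsilon(\mathbf p')=\varepsilon(\mathbf p)$ and the bounds (12), gives

$$
\rho=2r(\vartheta)\sin(\vartheta-\chi),\qquad v/\Lambda\le r\le v/\lambda . \tag{B1}
$$

The area condition $\int\rho^2d\vartheta/2=\pi$ then implies $v\le\Lambda$.

*The integral $J$.* We have $h_{tt}=D(\vartheta)\sin^2(\vartheta-\chi)/\rho$ and $n_y'\,d\sigma'=d(\rho\cos\vartheta)$. Inserting (B1) and integrating by parts gives

$$
J\cos\chi=\int D\sin(\vartheta-\chi)\cos(2\vartheta-\chi)\,d\vartheta-\int W'\ln r\,d\vartheta,\qquad W=D\cos\vartheta\,\sin^2(\vartheta-\chi).
$$

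The first integral equals $\frac{11}6\cos\chi-\frac1{10}\cos3\chi$. It is at least $\frac{26}{15}\cos\chi$, with equality at $\chi=0$.

The function $W$ contains only the harmonics 1, 3 and 5. Their squared amplitudes are

$$
\frac{8-16\cos2\chi+12\cos^22\chi}{256},\qquad\frac{37-12\cos2\chi}{256},\qquad\frac9{256}.
$$

For $|\chi|\le0.2$, Cauchy-Schwarz therefore gives

$$
\int|W'|\,d\vartheta\le\pi\sqrt{\frac{4+9\cdot26+25\cdot9}{512}}<3 .
$$

Since $\int W'\,d\vartheta=0$ and $\ln r$ varies by at most $\ln(\Lambda/\lambda)$, the second integral is at most $\frac32\ln(\Lambda/\lambda)$ in magnitude. This proves both bounds on $J$ used in Sec. V.

*The top point.* Symmetry and (12) give

$$
\varepsilon(p_x,p_y)\ge\varepsilon(0,p_y)+\tfrac12\lambda p_x^2,\qquad\mu-\varepsilon(0,p_y)\le\tfrac12\Lambda(b^2-p_y^2)\quad(|p_y|\le b).
$$

Hence $\Omega$ lies inside the ellipse $\lambda p_x^2+\Lambda p_y^2\le\Lambda b^2$. Comparing areas yields $b\ge(\lambda/\Lambda)^{1/4}$.

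Next, $\partial_yh=p_x^2p_y/|\mathbf p|^3$ is nonnegative for $p_y\ge0$. At the top point this gives $v=b+\partial_y\Sigma\ge b$.

Finally, at $\chi=0$,

$$
\int_0^\pi D\sin\vartheta\,d\vartheta=-2,\qquad\int_0^\pi D_+\sin\vartheta\,d\vartheta=\tfrac83\sqrt{\tfrac23}-2<0.178 .
$$

Together with (B1) these imply

$$
\tfrac12\operatorname{tr}\mathsf H=1+\gamma\int_0^\pi D\,r\sin\vartheta\,d\vartheta\le1-\gamma v\tau .
$$

Since $\mathsf H>0$, $\det\mathsf H\le(\operatorname{tr}\mathsf H/2)^2$, $\tau>0$ and $v\ge b$, the remaining inequality in (17) follows.
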